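\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Polyhedral resolutions of Borel fixed ideals]
{Polyhedral resolutions of Borel fixed ideals: a proof by subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinefakopoulos proved that the minimal free resolution of a Borel fixed ideal
generated in one degree is supported on a polyhedral cell complex. We give a
short proof without induction. In each multidegree the complex is contracted
along line segments to a vertex that is read off from the multidegree. We also
check that the complex is shellable, whether or not the ideal is principal
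Borel.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=\Bbbk[x_1,\dots,x_n]$ be a polynomial ring over a field. A free
resolution of a monomial ideal of $S$ can often be read off from a labelled cell
complex. This was done with simplicial complexes in \cite{BPS}, with regular
cell complexes in \cite{BS}, and with CW-complexes in \cite{BW}. Borel fixed
ideals are minimally resolved by the Eliahou--Kervaire resolution \cite{EK},
whose supporting complex is regular \cite{Clark,Mermin} but need not be
polyhedral.

Call an ideal \emph{$d$-generated} if all its minimal generators have degree
$d$. Sinefakopoulos constructed a polyhedral subdivision $P_d$ of a simplex,
with one vertex for each monomial of degree $d$. His main theorem
\cite[Theorem 3.19]{Sin} says that, for every $d$-generated Borel fixed ideal
$I$, the faces of $P_d$ with all their vertices in $I$ support a minimal free
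resolution of $I$. The proof consists of three successive inductions, based on
the Mayer--Vietoris and K\"unneth theorems.

Shorter arguments have appeared since. Nagel and Reiner \cite[Theorem 3.12]{NR}
realized the complex inside a product of simplices, as the \emph{complex of
boxes}, and we use their model. They argue by induction on the number of
vertices: a suitable vertex is shown to lie in a unique maximal face, and a
topological lemma allows it to be deleted. Dochtermann and Engstr\"om \cite{DE}
treat the squarefree class of cointerval ideals by a folding theorem for face
posets and a double induction. Dochtermann and Mohammadi \cite{DM} obtain the
same resolutions as iterated mapping cones. Closest to this paper is the second
proof of Braun, Browder and Klee \cite[Section 3.2]{BBK}, written for their class
of ordered homomorphism ideals. They shrink the face poset one coordinate at a
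time by pairs of closure operators, choosing each target recursively from the
image of the preceding operators.

The idea of fixing one coordinate at a time is thus due to \cite{DE,BBK}. What we
add is that for Borel fixed ideals the whole contraction can be written down in
advance. Spell a monomial $\mathbf m$ as a weakly increasing word. Its divisors
are the subwords. If the first $k$ letters of a subword are overwritten by the
first $k$ letters of $\mathbf m$, the result is again a subword, and no letter
has increased. This one observation preserves the order of the letters, the
divisibility condition and membership in $I$, all at once. Consecutive
overwriting maps are then joined by line segments. No recursion, vertex
deletion, poset topology or passage to squarefree ideals is needed.

In Section 2 we fix notation and state the standard results that we quote.

In Section 3 we prove the main result, Theorem \ref{T:main}. The only quoted
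result that it uses is the acyclicity criterion of Bayer and Sturmfels.

In Section 4, on which Section 3 does not depend, we check that our complex is
the one in \cite{Sin}. We also prove the remaining assertions of
\cite[Theorems 3.8 and 3.11]{Sin}, about subdivisions and shellability.
Shellability is stated there for principal Borel ideals, and we obtain it for
every $d$-generated Borel fixed ideal.

\section{Notation and preliminaries}

\subsection{Monomial ideals and words}

Fix $d\ge1$. Write $[i,j]=\{i,i+1,\dots,j\}$ and $[n]=[1,n]$. In examples the
variables are called $a,b,c$.

A \emph{word} is a tuple $v=(v_1,\dots,v_d)\in[n]^d$, and its monomial is
$x_v=x_{v_1}\cdots x_{v_d}$. The word is \emph{sorted} if
$v_1\le\dots\le v_d$. Each monomial of degree $d$ comes from exactly one sorted
word. We write $u\le v$ if $u_k\le v_k$ for all $k$.

As in \cite{Sin}, a monomial ideal $I$ is \emph{Borel fixed} if
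$x_s\mathbf m/x_t\in I$ whenever $\mathbf m$ is a minimal generator, $x_t$
divides $\mathbf m$, and $s<t$. Suppose that $I$ is also $d$-generated, so that
its minimal generators are its monomials of degree $d$. Lowering one letter at a
time gives
\begin{equation}\label{E:borel}
u\le v \text{ and } x_v\in I\quad\Longrightarrow\quad x_u\in I .
\end{equation}
For a sorted word $v$, the \emph{principal Borel} ideal $\langle x_v\rangle$ is
the smallest Borel fixed ideal containing $x_v$. It is generated by the $x_u$
with $u$ sorted and $u\le v$.

\subsection{Cellular resolutions and polyhedral complexes}

Let $X$ be a polyhedral cell complex whose vertices are labelled by the minimal
generators of a monomial ideal $I$. The label $\ell(\sigma)$ of a face $\sigma$
is the least common multiple of the labels of its vertices. The complex
$\mathbf F_X$ of free $S$-modules has the nonempty faces as a basis, and
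\[
\partial\sigma=\sum_{\tau\text{ a facet of }\sigma}
\pm\frac{\ell(\sigma)}{\ell(\tau)}\,\tau ,
\]
with the signs of the cellular chain complex of $X$. For a monomial $\mathbf m$,
let $X_{\preceq\mathbf m}$ be the subcomplex of those faces whose vertex labels
all divide $\mathbf m$.

\begin{prop}[\cite{BS}; see also {\cite[Chapter 4]{MS}}]\label{P:BS}
If every $X_{\preceq\mathbf m}$ is empty or acyclic over $\Bbbk$, then
$\mathbf F_X$ is a free resolution of $I$. This resolution is minimal if no face
has the same label as one of its proper faces.
\end{prop}

\subsection{Shellings}

This subsection is needed only for Proposition \ref{P:shell}. Any ordering of a
zero-dimensional complex is a \emph{shelling}. In positive dimension, a shelling
of a polyhedral complex is an ordering $B_1,\dots,B_r$ of its maximal faces with
the following property. For $j>1$, the set
$B_j\cap(B_1\cup\dots\cup B_{j-1})$ is the union of a nonempty collection of
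facets of $B_j$ that come first in some shelling of the boundary of $B_j$. We do
not require the complex to be pure; see \cite[Section 13]{BjW}.

\begin{thm}[Bruggesser--Mani \cite{BM}; see {\cite[Section 8.2]{Zie}}]\label{T:BM}
Let $B$ be a polytope, and let $q\notin B$ be a point of its affine hull that
lies on no facet hyperplane. Then the boundary of $B$ has a shelling that begins
with the facets whose hyperplanes separate $q$ from the interior of $B$.
\end{thm}

\section{Resolutions of $d$-generated Borel fixed ideals}

\subsection{Two lemmas on boxes}

Let $\Delta\subset\mathbb R^n$ be the simplex with vertices $e_1,\dots,e_n$, and
let $\Pi=\Delta\times\dots\times\Delta$, with $d$ factors. We identify a word
$v$ with the vertex $(e_{v_1},\dots,e_{v_d})$ of $\Pi$, and label it by $x_v$.
The nonempty faces of $\Pi$ are the \emph{boxes}
$\sigma=\sigma_1\times\dots\times\sigma_d$. Here each $\sigma_k$ is a nonempty
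subset of $[n]$, identified with the face of $\Delta$ that it spans. The
vertices of $\sigma$ are the words $v$ with $v_k\in\sigma_k$ for all $k$.

For a set $V$ of words, let $X(V)$ consist of the faces of $\Pi$ with all their
vertices in $V$. It is a polyhedral cell complex, being a subcomplex of the face
complex of a polytope.

\begin{lemma}\label{L:label}
The label of a box $\sigma$ is $\prod_{k=1}^d\prod_{i\in\sigma_k}x_i$. In
particular, it has degree $d+\dim\sigma$.
\end{lemma}

\begin{proof}
A vertex of $\sigma$ can have the letter $i$ only in the positions $k$ with
$i\in\sigma_k$, and some vertex has it in all of these positions.
\end{proof}

The next lemma is a straight-line counterpart of the closure operators of
\cite{BBK}.

\begin{lemma}\label{L:slide}
Let $g_1,\dots,g_d\in[n]$. For $0\le k\le d$ define $r_k\colon\Pi\to\Pi$ by
\[
r_k(p_1,\dots,p_d)=(e_{g_1},\dots,e_{g_k},p_{k+1},\dots,p_d).
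\]
If $V$ is a nonempty set of words and $r_k(V)\subseteq V$ for all $k$, then
$X(V)$ is contractible.
\end{lemma}

\begin{proof}
Let $p$ be a point of a box $\sigma$ of $X(V)$, and let $1\le k\le d$. Both
$r_{k-1}(p)$ and $r_k(p)$ lie in the box
\[
\{g_1\}\times\dots\times\{g_{k-1}\}\times(\sigma_k\cup\{g_k\})
\times\sigma_{k+1}\times\dots\times\sigma_d .
\]
Each vertex of this box is $r_{k-1}(v)$ or $r_k(v)$ for a vertex $v$ of
$\sigma$, so the box belongs to $X(V)$. Boxes are convex, so
$(1-t)r_{k-1}+tr_k$ is a homotopy of maps $X(V)\to X(V)$. Finally, $r_0$ is the
identity and $r_d$ is constant.
\end{proof}

\subsection{The main theorem}

For a $d$-generated Borel fixed ideal $I$, put
\[
P_d=X(\{v: v\text{ is sorted}\}),\qquad
Q(I)=X(\{v: v\text{ is sorted and }x_v\in I\}).
\]
Thus $Q(I)$ consists of the faces of $P_d$ with all their vertices in $I$, and
its vertices correspond to the minimal generators of $I$.

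\begin{thm}\label{T:main}
For every $d$-generated Borel fixed ideal $I$, the polyhedral cell complex
$Q(I)$ supports a minimal free resolution of $I$.
\end{thm}

\begin{proof}
Fix a monomial $\mathbf m=x_{g_1}x_{g_2}\cdots x_{g_N}$, with
$g_1\le\dots\le g_N$. Then $Q(I)_{\preceq\mathbf m}=X(V)$, where $V$ is the set
of subwords
\[
v=(g_{j_1},\dots,g_{j_d}),\qquad 1\le j_1<\dots<j_d\le N,
\]
such that $x_v\in I$. Suppose that $V$ is not empty, so that $N\ge d$. For
$v\in V$ we have $j_i\ge i$ for all $i$. Hence
\[
r_k(v)=(g_1,\dots,g_k,g_{j_{k+1}},\dots,g_{j_d})
\]
is again a subword, and $r_k(v)\le v$. By \eqref{E:borel}, $r_k(v)\in V$. So
$X(V)$ is contractible by Lemma \ref{L:slide}, and $Q(I)$ supports a free
resolution of $I$ by Proposition \ref{P:BS}. The resolution is minimal because,
by Lemma \ref{L:label}, faces of different dimensions have different labels.
\end{proof}

\begin{ex}\label{Ex:chain}
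Let $I=(a,b,c)^3$ and $\mathbf m=a^3bc^3$. The first three letters of
$\mathbf m$ are $a,a,a$. The complex $Q(I)_{\preceq\mathbf m}$ is a chain of
three triangles,
\[
\{a,b,c\}\times\{c\}\times\{c\},\qquad
\{a\}\times\{a,b,c\}\times\{c\},\qquad
\{a\}\times\{a\}\times\{a,b,c\},
\]
joined at the vertices $ac^2$ and $a^2c$. The three homotopies shrink these
triangles in turn, to $ac^2$, to $a^2c$ and to $a^3$.
\end{ex}

\begin{rem}
A single straight-line homotopy cannot replace the $d$ used above, because the
complex of Example \ref{Ex:chain} is not star-shaped in any embedding. Indeed,
one of its two cut points would differ from the centre. Everything beyond that
cut point, including a triangle, would then lie on one ray from the centre.
\end{rem}

\section{The shape of the complex}

\subsection{Powers of the homogeneous maximal ideal}

The complex $Q((x_1,\dots,x_n)^d)$ is all of $P_d$. A box $\sigma$ belongs to it
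exactly when
\begin{equation}\label{E:sorted}
\max\sigma_k\le\min\sigma_{k+1}\qquad\text{for }1\le k<d .
\end{equation}
Let $P_d(x_j,\dots,x_n)$ be the subcomplex of $P_d$ that uses only the letters
$j,\dots,n$. The following facts are known; see \cite[Theorem 3.8]{Sin} and
\cite[Section 5.1]{DJS}, where $P_d$ is identified with the staircase mixed
subdivision. We include direct proofs.

\begin{prop}\label{P:subdiv}
\textup{(a)} $P_d$ is the labelled complex constructed in \cite{Sin}.

\textup{(b)} The map $\pi(p_1,\dots,p_d)=p_1+\dots+p_d$ carries $P_d$
isomorphically onto a polyhedral subdivision of the simplex $d\Delta$. It sends
each vertex to the exponent vector of its label.
\end{prop}

\begin{proof}
(a) The complex $P_1(x_j,\dots,x_n)$ is the simplex $[j,n]$. Sorting the boxes
by $i=\max\sigma_1$ and using \eqref{E:sorted}, we get
\[
P_{d+1}(x_j,\dots,x_n)=\bigcup_{i=j}^n\ [j,i]\times P_d(x_i,\dots,x_n),
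\]
where vertex labels are multiplied. This is the recursion that defines the
complex in \cite{Sin}.

(b) For $z\in\mathbb R^n$ put $s_i(z)=z_1+\dots+z_i$. By \eqref{E:sorted}, a
point $p\in\Pi$ lies in $P_d$ if and only if $s_i(p_{k+1})>0$ implies
$s_i(p_k)=1$ for all $i$ and $k$. Equivalently, for each $i$ the sequence
$s_i(p_1),\dots,s_i(p_d)$ has the form
\[
1,\dots,1,\theta,0,\dots,0\qquad(0\le\theta\le1).
\]
Given $z\in d\Delta$, there is exactly one sequence of this form with sum
$s_i(z)$. These sequences increase weakly, term by term, with $i$, and for $i=n$
all terms are $1$. So they come from exactly one point $p\in\Pi$, and this is
the unique point of $P_d$ with $\pi(p)=z$. Thus the linear map $\pi$ is a
bijection from $P_d$ to $d\Delta$. It therefore takes boxes to polytopes and
preserves faces and intersections. The claim about vertices is immediate.
\end{proof}

\subsection{Principal Borel ideals and shellability}

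We order the maximal boxes lexicographically. The boxes used below are the usual
generators of the complex of boxes; see for instance \cite{DaoM}.

\begin{prop}\label{P:shell}
For every $d$-generated Borel fixed ideal $I$, the complex $Q(I)$ is shellable.
If $I$ is principal Borel, then $Q(I)$ is also pure. In particular,
$P_d=Q(\langle x_n^d\rangle)$ is pure and shellable.
\end{prop}

\begin{proof}
Let $W$ be the set of vertices $w$ of $Q(I)$ whose last letter is as large as
possible, given the first $d-1$ letters. For $w\in W$ put $w_0=1$ and
\[
B(w)=[w_0,w_1]\times[w_1,w_2]\times\dots\times[w_{d-1},w_d].
\]
This box belongs to $Q(I)$, by \eqref{E:borel} and \eqref{E:sorted}. If
$B(w')\subseteq B(w)$, then for $k<d$ we have
$w'_k\in[w_{k-1},w_k]\cap[w_k,w_{k+1}]=\{w_k\}$, so $w'=w$.

For a box $\sigma$ of $Q(I)$, let $w(\sigma)$ be the word of $W$ that begins
with $\max\sigma_1,\dots,\max\sigma_{d-1}$. Then
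$\sigma\subseteq B(w(\sigma))$ by \eqref{E:sorted}. Hence the $B(w)$ are exactly
the maximal faces. Order them lexicographically by $w$. If
$\sigma\subseteq B(w)$, then $\max\sigma_k\le w_k$ for all $k$, so
$B(w(\sigma))$ is the first maximal face that contains $\sigma$.

It follows that a face $\sigma$ of $B(w)$ lies in an earlier maximal face if and
only if $w_k\notin\sigma_k$ for some $k<d$. So $B(w)$ meets the earlier maximal
faces in the union of the facets obtained by deleting $w_k$ from the $k$th
factor, for $k$ in
\[
K=\{k<d: w_{k-1}<w_k\}.
\]
If $K$ is empty, then $w_1=\dots=w_{d-1}=1$ and $B(w)$ comes first. Otherwise,
choose $q$ in the affine hull of $B(w)$ as follows. For $k\in K$, the
barycentric coordinate of $w_k$ in the $k$th factor is negative, and all other
barycentric coordinates of $q$ are positive. By Theorem \ref{T:BM}, the facets
in question begin a shelling of the boundary of $B(w)$. Thus our ordering is a
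shelling.

Finally, $\dim B(w)=w_d-1$. If $I=\langle x_v\rangle$ with $v$ sorted, then
$w_d=v_d$ for every $w\in W$, so $Q(I)$ is pure.
\end{proof}

\begin{ex}
For $I=(a^2,ab,ac,b^2)$, the shelling consists of the triangle
$\{a\}\times\{a,b,c\}$ followed by the edge $\{a,b\}\times\{b\}$. So purity can
fail when $I$ is not principal Borel.
\end{ex}

\end{document}
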